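\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ovar}{\overline{\operatorname{var}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The range of validity of the winding and crossing descriptions of the amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blot and Li proved that the image of the positive Grassmannian in the tree amplituhedron $\cA_{n,k,m}$ has the winding number ($m$ even) or crossing number ($m$ odd) predicted by Arkani-Hamed, Thomas and Trnka, and they asked for the converse. For even $m$ we show that the converse holds if and only if $m\le4$, $k=1$ or $n=k+m$. For odd $m$ and $n>k+m$ it holds if and only if $m=1$, $k=1$ or $(k,m)=(2,3)$. We also show that the sign variation description of Karp and Williams holds if and only if $m\le 4$, $k=1$ or $n=k+m$. Outside this range the signs of the twistor coordinates do not determine whether a point lies in the amplituhedron. All results hold for every choice of positive external data.
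\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The amplituhedron \cite{AHT} is defined as a linear image of the totally nonnegative Grassmannian. Arkani-Hamed, Thomas and Trnka \cite{AHTT} proposed to recognize its points directly, by a set of boundary inequalities together with one integer: a winding number, a crossing number or a number of sign flips. Karp and Williams \cite[Section 3]{KW} asked whether a related condition on sign variation characterizes it.

Blot and Li \cite{BL} proved that the winding and crossing conditions are necessary for all $m$. They proved that the winding condition is sufficient for $m=2$, and they left sufficiency in general as two open problems. The sign flip description is known for $m=1$ \cite{KW}, for $m=2$ \cite{PSW}, and for $m=4$ by work of Galashin \cite{Gal}. Krovi and Tessler \cite[Section 2.2.4]{KT} report that forthcoming work, cited there as [AHEZL$^+$], shows the sign flip conjecture to be false in general. We have not seen that work, and we claim no priority for the mere existence of a counterexample.

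The goal of this paper is to determine exactly when the descriptions are correct. We do so for all $(n,k,m)$ for the winding number and for sign variation, and for all $n>k+m$ for the crossing number. The answer does not depend on the external data. Apart from cyclic polytopes ($k=1$) and nonnegative Grassmannians ($n=k+m$), the physical value $m=4$ is the last one for which a description by signs exists. The crossing description breaks down earlier, at $m=k=3$.

There are three main ingredients. An Euler characteristic computation gives the winding number of every point that satisfies the boundary inequalities. The carpenter's rule theorem \cite{CDR} lifts the case $m=3$ to the case $m=4$. Finally, a sign pattern on a pair of vectors prevents them from being orthogonal to a positive plane. This last obstruction is in the spirit of an example of Galashin on Grassmann polytopes, reported in \cite{KW}.

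\subsection{The amplituhedron}

Throughout, $k,m\ge1$ and $n\ge k+m$. A subspace of $\R^n$ is \emph{positive} (resp.\ \emph{nonnegative}) if it has a basis whose maximal minors are all positive (resp.\ nonnegative). Fix an $n\times(k+m)$ matrix $\cZ$ with positive maximal minors. Denote its rows by $\cZ_1,\dots,\cZ_n$ and its column span by $W\subset\R^n$.

\begin{defn}
The \emph{amplituhedron} $\cA=\cA_{n,k,m}\subset\Gr_{k,k+m}$ is the set of planes $C\cZ$, where $C$ is a nonnegative $k$-plane in $\R^n$. The positive planes $C$ give a dense subset $\cA^{>0}$ of the compact set $\cA$.
\end{defn}

For $Y\in\Gr_{k,k+m}$, let $Z_i$ be the image of $\cZ_i$ in $\R^{k+m}/Y\simeq\R^m$. The \emph{twistor coordinates} of $Y$ are
\[
\br{i_1,\dots,i_m}=\det(Y,\cZ_{i_1},\dots,\cZ_{i_m})=\det(Z_{i_1},\dots,Z_{i_m}).
\]
They are defined up to a common nonzero factor.

\subsection{Coarse boundary of the amplituhedron}

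A \emph{list of pairs} is a strictly increasing list of the form $(i_1,i_1+1,\dots,i_p,i_p+1)$. We say that $Y$ satisfies the \emph{coarse boundary conditions} if, for some representative of $Y$,
\begin{align}
\br{I}>0,\quad (-1)^{k+1}\br{J,n,1}>0 &\qquad(m\text{ even}),\label{eq:even}\\
(-1)^k\br{1,J}>0,\quad \br{J,n}>0&\qquad(m\text{ odd}).\label{eq:odd}
\end{align}
Here $I$ and $J$ run over the lists of pairs for which the bracket has $m$ distinct indices. We always mean the strict inequalities. They hold on $\cA^{>0}$.

\subsection{Sign variation}

A \emph{completion} of a nonzero vector $x\in\R^n$ is a sequence in $\{+,-\}^n$ that agrees with the sign of $x$ wherever $x$ is nonzero. Let $\var(x)$ and $\ovar(x)$ be the least and the greatest number of sign changes of a completion of $x$. Following \cite{KW}, we attach to $Y$ the $m$-plane
\[
X_Y=\{(\xi(Z_1),\dots,\xi(Z_n)) : \xi\text{ a linear form on }\R^{k+m}/Y\}\subset W .
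\]

\begin{thm}\label{thm:var}
For every $\cZ$, the following are equivalent.
\begin{enumerate}
\item[(a)] $m\le4$, or $k=1$, or $n=k+m$.
\item[(b)] $\cA=\{Y:\ovar(x)\ge k\text{ for all nonzero }x\in X_Y\}$.
\item[(c)] At every boundary point of $\cA$, some twistor coordinate vanishes.
\end{enumerate}
If these fail, there is a path from $\cA^{>0}$ to the complement of $\cA$ along which no twistor coordinate vanishes.
\end{thm}

The new content of (a)$\Rightarrow$(b) is the case $m=3$. The smallest failure is at $(n,k,m)=(8,2,5)$, and for even $m$ it is at $(9,2,6)$.

\subsection{The winding number}

Let $m=2r$ and let $Y$ satisfy Eq.~\eqref{eq:even}. The simplices spanned by the $Z_i$ over the lists $I$ and $(J,n,1)$ form a cycle in $\R^m\setminus\{0\}$. The \emph{winding number} $w(Y)$ is the degree of its radial projection. For a generic $\rho\in\R^m$,
\begin{equation}\label{eq:wind}
w(Y)=\#\{I:\rho\in\operatorname{cone}(Z_I)\}+(-1)^{k+1}\#\{J:\rho\in\operatorname{cone}(Z_J,Z_n,Z_1)\}.
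\end{equation}
By \cite[Theorem 1]{BL}, on $\cA^{>0}$ it equals
\[
w_{k,m}=\binom{\lfloor (k+m-1)/2\rfloor}{m/2}.
\]
We say that the \emph{winding description holds} if every $Y$ that satisfies Eq.~\eqref{eq:even} and $w(Y)=w_{k,m}$ lies in $\cA$.

\begin{thm}\label{thm:wind}
Let $m$ be even and let $\cZ$ be arbitrary.
\begin{enumerate}
\item Let $Y$ satisfy Eq.~\eqref{eq:even}, and let $\kappa$ be the number of sign flips of $(\br{1,\dots,m-1,i})_{i\in[n]}$. Then $\kappa\le k$, $\kappa\equiv k \pmod 2$ and $w(Y)=w_{\kappa,m}$. Moreover $w(Y)\le w_{k,m}$, and
\[
w(Y)=w_{k,m}\iff\kappa=k\iff\var(x)\ge k\text{ for all nonzero }x\in X_Y.
\]
\item The winding description holds if and only if $m\le4$, $k=1$ or $n=k+m$.
\end{enumerate}
\end{thm}

In particular, for even $m$ the winding and sign flip descriptions define the same set.

\subsection{The crossing number}

Let $m$ be odd. Consider the simplices spanned by the $Z_i$ over the lists of pairs of length $m+1$. A \emph{cell} is the relative interior of the convex hull of an affinely independent set of vertices of one of these simplices. The \emph{crossing number} $c(Y)$ is the number of cells that contain the origin. By \cite[Theorem 2]{BL}, on $\cA^{>0}$ it equals
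\[
c_{k,m}=\frac{2k+m-1}{m+1}\binom{(k+m-2)/2}{(m-1)/2}\quad(k\text{ odd}),\qquad
c_{k,m}=2\binom{(k+m-1)/2}{(m+1)/2}\quad(k\text{ even}).
\]
We say that the \emph{crossing description holds} if every $Y$ that satisfies Eq.~\eqref{eq:odd} and $c(Y)=c_{k,m}$ lies in $\cA$.

\begin{thm}\label{thm:cross}
Let $m$ be odd, let $n>k+m$, and let $\cZ$ be arbitrary. The crossing description holds if and only if $m=1$, $k=1$ or $(k,m)=(2,3)$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:cross} leaves out $n=k+m$, where $\cA$ is the nonnegative Grassmannian itself. We do not classify the pairs $(k,m)$ for which the crossing description holds in that case.
\end{rem}

\subsection{Organization of the paper}

In Section~\ref{sec:var} we prove Theorem~\ref{thm:var}. We first treat $m=4$ and $m=3$, then construct the counterexamples for $k=2$, and finally raise $k$. In Section~\ref{sec:wind} we prove Theorem~\ref{thm:wind}, and in Section~\ref{sec:cross} we prove Theorem~\ref{thm:cross}. The last two sections are independent of each other.

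\section{Sign variation}\label{sec:var}

\subsection{Preliminaries}

We identify $Y$ with $X=X_Y$, and thus $\Gr_{k,k+m}$ with the space $\Gr_m(W)$ of $m$-planes in $W$. The twistor coordinates become the Pl\"ucker coordinates of $X$. We have $X\in\cA$ (resp.\ $\cA^{>0}$) if and only if $X$ is orthogonal to a nonnegative (resp.\ positive) $k$-plane \cite{KW}. Any $m$-plane $X\subset\R^n$, whether or not it lies in $W$, corresponds to a spanning configuration $Z_1,\dots,Z_n\in\R^m$. We view its elements as linear forms on $\R^m$.

We use the following classical facts; see \cite{GK} and \cite[Section 3]{KW}.
\begin{itemize}
\item[(F1)] The sign vectors of the nonzero elements of a positive $d$-plane are exactly the nonzero sign vectors with $\ovar\le d-1$.
\item[(F2)] A $k$-plane $C$ is nonnegative if and only if $\ovar(x)\ge k$ for all nonzero $x\in C^\perp$.
\item[(F3)] If all minors of a square matrix $T$ are positive, then $\ovar(Tx)\le\var(x)$. Such matrices exist arbitrarily close to the identity.
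\end{itemize}
A positive $d$-plane restricts isomorphically to a positive $d$-plane on any set of at least $d$ coordinates. Its elements with vanishing last coordinate form a positive $(d-1)$-plane on the other coordinates. A positive hyperplane has an equation $\sum_j(-1)^{j-1}g_jx_j=0$ with all $g_j>0$.

\begin{defn}
An $m$-plane $X\subset\R^n$ is \emph{tight of type $\kappa\ge0$} if $\kappa\le\var(x)$ and $\ovar(x)\le\kappa+m-1$ for all nonzero $x\in X$.
\end{defn}

This is an open condition. Suppose that a nonzero $x\in X$ vanishes at $m-1$ \emph{end positions}, meaning the union of an initial and a final segment of $[n]$. Such an $x$ always exists, and $\ovar(x)\ge\var(x)+m-1$. For tight $X$ this forces
\begin{equation}\label{eq:type}
\var(x)=\kappa,\qquad\ovar(x)=\kappa+m-1 .
\end{equation}
So the type is unique and locally constant.

\begin{lem}\label{lem:torus}
Let $C$ be a nonnegative $k\times n$ matrix, and let $C_t=C\operatorname{diag}(t)$ for $t\in\R_{>0}^n$. If the columns of $C$ outside an $m$-set $I$ have rank $k$, then the twistor coordinate $\br I$ of $C_t\cZ$ is a nonzero polynomial in $t$.
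\end{lem}
\begin{proof}
By the Cauchy--Binet formula it equals $\sum_{J\cap I=\emptyset}p_J(C)\det(\cZ_J,\cZ_I)\prod_{j\in J}t_j$, where the $p_J(C)$ are the maximal minors of $C$.
\end{proof}

An \emph{exit path} is a path from $\cA^{>0}$ to the complement of $\cA$. Since $\cA^{>0}$ is dense in $\cA$, an open set contains an exit path as soon as it contains a path from $\cA$ to its complement. This happens in particular when it contains a boundary point of $\cA$.

\subsection{Tight subspaces for even $m$}

Let $m=2r$ and $\eta=\pm1$. Extend configurations, vectors and completions to all integer indices by $Z_{i+n}=\eta Z_i$. A configuration is \emph{$\eta$-positive} if
\[
\br{i_1,i_1+1,\dots,i_r,i_r+1}>0
\]
whenever the pairs are disjoint modulo $n$. For $\eta=(-1)^{k-1}$ this is Eq.~\eqref{eq:even}.

For a completion $s$, let $v(s)$ be the number of sign changes of $(s_1,\dots,s_{n+1})$. If $\eta=(-1)^{\kappa-1}$, then $v(s)\equiv\kappa-1\pmod2$. Hence $X$ is tight of type $\kappa$ if and only if
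\begin{equation}\label{eq:cyc}
\kappa+1\le v(s)\le\kappa+m-1
\end{equation}
for all completions $s$ of its nonzero elements. We use two elementary remarks. Deleting two consecutive entries of $s$ lowers $v(s)$ by $0$ or $2$. If $x$ vanishes on $p$ disjoint pairs, then it has two completions whose values of $v$ differ by at least $2p$.

The next proof builds on the idea, from \cite[Section 5]{AHTT}, of projecting through pairs of consecutive vectors.

\begin{prop}\label{prop:tight}
Let $m$ be even.
\begin{enumerate}
\item An $\eta$-positive configuration is tight of some type $\kappa$ with $(-1)^{\kappa-1}=\eta$.
\item A tight configuration of type $\kappa\ge1$ is $(-1)^{\kappa-1}$-positive for one of the orientations of $\R^m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $m$. For $m=2$, the vectors $Z_1,\dots,Z_{n+1}$ turn counterclockwise in steps smaller than $\pi$. The total angle is $a\pi$ with $a\ge1$ and $(-1)^a=\eta$. Every completion has $v=a$, so we take $\kappa=a-1$.

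Let $m\ge4$. Fix $i$, and fix $\alpha,\beta\ge0$ with $\alpha^2+\beta^2=1$. Project along the plane spanned by $Z_i$ and $\alpha Z_{i+1}-\beta Z_{i-1}$, and replace $Z_{i-1},Z_i,Z_{i+1}$ by the single vector $Z_\circ=\alpha Z_{i-1}+\beta Z_{i+1}$. Equip the quotient with the determinant $\det(Z_i,\alpha Z_{i+1}-\beta Z_{i-1},\,\cdot\,)$. The brackets of pairs of the reduced configuration are
\[
\alpha\br{i,i+1,\dots}+\beta\br{i-1,i,\dots},\qquad\br{i-2,i-1,i,i+1,\dots},\qquad\br{i-1,i,i+1,i+2,\dots},
\]
according to whether $Z_\circ$ is absent, paired with $Z_{i-2}$, or paired with $Z_{i+2}$. So the reduced configuration is $\eta$-positive, and hence tight. Its type is locally constant in $(\alpha,\beta)$. The parameters $(i,1,0)$ and $(i+1,0,1)$ give the same configuration. Therefore all reduced configurations have the same type $\kappa$.

Call a nonzero $x\in X$ \emph{tangent} if $x_i=0$ and $x_{i-1}x_{i+1}\ge0$ for some $i$. Such an $x$ descends to one of the quotients. Take a completion of $x$ and delete the entry $i$ and one of its neighbors, keeping a neighbor where $x$ is nonzero if there is one. The result is a completion of the reduced vector, so it has $\kappa+1\le v\le\kappa+m-3$. Hence Eq.~\eqref{eq:cyc} holds for tangent $x$.

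If $x$ is not tangent, each of its zeros lies between opposite signs. All its completions then have the same value of $v$, and this value is locally constant in $x$. Follow a path in $X\setminus\{0\}$ from $x$ until it first meets a tangent vector $x'$. Completions of vectors close to $x'$ are completions of $x'$, so Eq.~\eqref{eq:cyc} holds for $x$ as well.

(2) By Eq.~\eqref{eq:cyc}, no nonzero element of $X$ vanishes on $r$ disjoint pairs. So the brackets of pairs are nonzero. We have $n>m$ by Eq.~\eqref{eq:type}, so any two systems of $r$ disjoint pairs are related by moves $(i-1,i)\leftrightarrow(i,i+1)$ that fix the other pairs $B$. Suppose $\br{B,i-1,i}$ and $\br{B,i,i+1}$ have opposite signs. Then $x=\br{B,i,\cdot\,}$ vanishes on $B$ and at $i$, and $x_{i-1}x_{i+1}>0$. Two of its completions have values of $v$ that differ by at least $2(r-1)+2=m$, contradicting Eq.~\eqref{eq:cyc}.
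\end{proof}

\subsection{The case $m=4$}

The following statement is Galashin's theorem \cite{Gal}, rephrased by means of Proposition~\ref{prop:tight}. We need it for planes that are not given inside a positive space $W$, so we include a proof. The method is the BCFW recursion \cite{BCFW,ELT,Gal}.

\begin{prop}\label{prop:four}
A tight $4$-plane of type $k\ge0$ in $\R^n$ is orthogonal to a nonnegative $k$-plane.
\end{prop}

\begin{proof}
We use induction on $n$. The case $k=0$ is trivial, so let $k\ge1$ and $n\ge5$. The hypothesis is open and the conclusion is closed, so we may take the configuration generic. It is $\eta$-positive for $\eta=(-1)^{k-1}$.

\paragraph{Step 1.} Replace $Z_n$ by $Z_n+tZ_{n-1}$, with $t\ge0$. It suffices to find a nonnegative matrix that annihilates the shifted configuration, since we can then add $t$ times its last column to the preceding one. The only brackets of pairs that move are $\br{j,j+1,n,n+1}$ for $2\le j\le n-3$.

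Suppose that none of them ever vanishes. By genericity, $Z_1,\dots,Z_{n-1}$ is then $\eta$-positive. The shifted configuration has type $k$ for all $t$. Apply Eq.~\eqref{eq:type} to $x=\br{1,2,3,\cdot\,}$ for large $t$, when $x_n$ has the sign of $x_{n-1}$. This shows that $Z_1,\dots,Z_{n-1}$ also has type $k$. We conclude by induction, adding a zero column.

Otherwise, stop at the first $t$ for which some $\br{j,j+1,n,n+1}$ vanishes, and write $Z_n$ for the shifted vector. By genericity $j$ is unique, and any three of $Z_j,Z_{j+1},Z_n,Z_1$ are independent. Moreover, the form $x$ that vanishes on these four vectors has no other zero.

\paragraph{Step 2.} We find the signs of the linear relation among the four vectors. On the unshifted configuration, the last entry of the form $x$ is $-tx_{n-1}$. Switching this sign to that of $x_{n-1}$ does not increase $v$. So all completions of $x$ have $v\le k+3$. Since $x$ vanishes on two pairs, a completion $s$ minimizing $v$ has $v(s)\le k-1$.

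Every completion of $x$ is the sign vector of a nearby form, except the two whose signs on the four zeros are those of the relation or their negatives. A sign vector without zeros persists for slightly smaller $t$, so it has $v\ge k+1$. Thus $s$ is one of the two exceptions, and changing one entry of $s$ at a zero of $x$ gives $v\ge k+1$. It follows that $v(s)=k-1$. It also follows that each cyclic run of zeros of $x$ lies between equal signs and that $s$ takes this sign on the run. Indeed, a run between opposite signs would give two minimizers differing in one entry.

Put $k_L=\var(x_2,\dots,x_{j-1})$, with $k_L=0$ if $j=2$, and put $k_R=\var(x_{j+2},\dots,x_{n-1})$. Then $k_L+k_R=k-1$, and the relation reads
\[
Z_*:=\alpha Z_j+\beta Z_{j+1}=(-1)^{k_R-1}(\gamma Z_n+\delta Z_{n+1}),\qquad\alpha,\beta,\gamma,\delta>0 .
\]

\paragraph{Step 3.} The configuration $(Z_*,Z_{j+1},\dots,Z_n)$ is $(-1)^{k_R-1}$-positive, because its brackets of pairs are positive multiples of brackets that have not vanished. It has type $k_R$, by Eq.~\eqref{eq:type} applied to $x$. In the same way, if $j\ge3$, the configuration $(Z_1,\dots,Z_j,Z_*)$ is tight of type $k_L$. By induction they are annihilated by nonnegative matrices $C_R$ and $C_L$ of ranks $k_R$ and $k_L$. If $j=2$, the matrix $C_L$ is empty.

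Form a matrix with columns $1,\dots,j,*,j+1,\dots,n,\diamond$. Its rows are, in this order, those of $C_L$, the row $u=e_*+(-1)^{k_R}e_\diamond$, and those of $C_R$. Expanding along the column $\diamond$ when it is present, and along $u$ otherwise, shows that each maximal minor is zero or a product of maximal minors of $C_L$ and $C_R$.

Add $\alpha$ and $\beta$ times column $*$ to columns $j$ and $j+1$. Add $\gamma$ and $\eta\delta$ times column $\diamond$ to columns $n$ and $1$. Then delete columns $*$ and $\diamond$. These operations keep the maximal minors nonnegative, and the resulting $k\times n$ matrix annihilates the configuration.

It remains to check that it has rank $k$. Suppose a combination $c_L+\tau u+c_R$ of the rows becomes zero. Then $c_L$ is a relation among $Z_1,Z_j,Z_*$, and $c_R$ is a relation among $Z_*,Z_{j+1},Z_n$. Both triples are independent. So $c_L=c_R=0$, and then $\tau=0$.
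\end{proof}

\subsection{The case $m=3$}

We use the infinitesimal form of the carpenter's rule theorem.

\begin{lem}[{Connelly--Demaine--Rote \cite[Theorem 3]{CDR}}]\label{lem:cdr}
Let $p_1,\dots,p_N$ be the vertices of a simple polygonal arc in $\R^2$, with no three consecutive ones collinear. There are $\nu_1,\dots,\nu_N\in\R^2$ such that $(p_j-p_i)\cdot(\nu_j-\nu_i)$ is zero for $j=i+1$ and positive for $j\ge i+2$.
\end{lem}

\begin{prop}\label{prop:three}
A tight $3$-plane $X\subset\R^n$ of type $k\ge1$ is orthogonal to a nonnegative $k$-plane.
\end{prop}

\begin{proof}
As before, we may assume that all brackets are nonzero.

\paragraph{Step 1.} The planes $X\cap\{x_n=0\}$ and $X\cap\{x_1=0\}$ are tight of type $k$ on the remaining coordinates. Apply Proposition~\ref{prop:tight}(2) to both. Since they share the bracket $\br{1,n-1,n}$, we obtain Eq.~\eqref{eq:odd}. Hence $\phi=Z_n+(-1)^kZ_1$ satisfies $\det(Z_i,Z_{i+1},\phi)>0$ for all $i\in[n-1]$. Choose oriented coordinates with $\phi=e_3$, and write $Z_i=(u_i,h_i)\in\R^2\times\R$. Then $D_i=\det(u_i,u_{i+1})>0$.

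A point $p\in\R^2$ gives the nonzero element $x^p=(h_i-p\cdot u_i)_i$ of $X$. For $i\in[n-1]$, let $p_i$ be the point with $x^{p_i}_i=x^{p_i}_{i+1}=0$. Then $x^{p_i}_j=\br{i,i+1,j}/D_i$.

We claim that the arc $p_1,\dots,p_{n-1}$ is simple. The edge $[p_{i-1},p_i]$ has nonzero length and is orthogonal to $u_i$, so consecutive edges are not collinear. A point $p$ of this edge has $x^p_i=0$. It also has $x^p_{i-1}x^p_{i+1}\ge0$, because $x^{p_{i-1}}_{i+1}$ and $x^{p_i}_{i-1}$ both have the sign of $\br{i-1,i,i+1}$. Suppose $p$ lies on two nonconsecutive edges. By genericity $x^p$ has only two zeros, and each of them lies between equal signs. Then $\ovar(x^p)-\var(x^p)=4$, whereas tightness allows at most $2$. This proves the claim.

\paragraph{Step 2.} Take the vectors $\nu_i$ of Lemma~\ref{lem:cdr}, and let $q_i$ be $\nu_i$ rotated counterclockwise by $\pi/2$. Then $q_i-q_{i-1}$ is parallel to $p_i-p_{i-1}$, hence orthogonal to $u_i$. So there are numbers $z_1,\dots,z_n$ with $z_i=q_i\cdot u_i$ and $z_{i+1}=q_i\cdot u_{i+1}$ for all $i\in[n-1]$. Define $n+1$ vectors in $\R^4$ by
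\[
\widehat Z_i=(u_i,h_i,z_i)\quad(i\le n),\qquad\widehat Z_{n+1}=e_4 .
\]
Let $i+2\le j\le n-1$. Subtracting $p_i\cdot u$ from the third coordinate and $q_i\cdot u$ from the fourth gives
\[
\det(\widehat Z_i,\widehat Z_{i+1},\widehat Z_j,\widehat Z_{j+1})=D_iD_j\det(p_j-p_i,q_j-q_i)=D_iD_j\,(p_j-p_i)\cdot(\nu_j-\nu_i)>0 .
\]
With $\eta=(-1)^{k-1}$, the remaining brackets of pairs are $\br{i,i+1,n}$ and $(-1)^k\br{1,i,i+1}$. So the lifted configuration is $\eta$-positive, and hence tight.

The corresponding $4$-plane contains $X$, extended by zero. An element of $X$ with $x_1=x_2=0$ has $\var(x)=k$, and its extension vanishes at three end positions. By Eq.~\eqref{eq:type}, the lift has type $k$. Proposition~\ref{prop:four} gives a nonnegative matrix of rank $k$ that annihilates it. Its row span does not contain $e_{n+1}$, since $\widehat Z_{n+1}\ne0$. Deleting its last column therefore gives a nonnegative $k$-plane orthogonal to $X$.
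\end{proof}

\subsection{Counterexamples for $k=2$}

Split $[n]$ into four nonempty consecutive intervals $I_0<I_1<I_2<I_3$. A pair $x,y\in\R^n$ is \emph{blocking} if
\begin{equation}\label{eq:block}
x,\,-y>0\text{ on }I_0,\qquad x,\,x+y>0\text{ on }I_1,\qquad x+y,\,y>0\text{ on }I_2,\qquad y,\,-x>0\text{ on }I_3 .
\end{equation}

\begin{lem}\label{lem:block}
Let $k=2$. If $X\in\Gr_m(W)$ contains a blocking pair, then $X\notin\cA$.
\end{lem}
\begin{proof}
The hypothesis is open in $X$, so it suffices to show that $X\notin\cA^{>0}$. A positive $2$-plane $C$ has a matrix with columns $t_i(1,f_i)$, where $t_i>0$ and $f_1<\dots<f_n$. Choose $a<b<c$ strictly separating the values of $f$ on the four intervals, and put
\[
\alpha_i=\frac{c-f_i}{c-b},\qquad\beta_i=\frac{f_i-a}{b-a}.
\]
On the four intervals we have, respectively, $\alpha_i>0>\beta_i$, $\alpha_i>\beta_i>0$, $\beta_i>\alpha_i>0$ and $\beta_i>0>\alpha_i$. By Eq.~\eqref{eq:block}, $\alpha_ix_i+\beta_iy_i>0$ for all $i$. The vectors $(t_i\alpha_i)_i$ and $(t_i\beta_i)_i$ lie in $C$, so $x$ and $y$ cannot both be orthogonal to $C$.
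\end{proof}

\begin{prop}\label{prop:base}
Let $k=2$, $m\ge5$ and $n\ge m+3$. For every $\cZ$, the amplituhedron has a boundary point at which no twistor coordinate vanishes.
\end{prop}

\begin{proof}
Let $\ell=n-m-2\ge1$. Put $a_1=1$, and $a_j=\ell+j-1$ for $2\le j\le8$. The other indices form the set $E=\{2,\dots,\ell\}$, which lies between $a_1$ and $a_2$, and the set $S$ of the last $m-5$ indices.

\paragraph{Step 1.} Let $C$ have zero columns on $E$ and columns $t_i(1,f_i)$ elsewhere, with $t_i>0$. We take $f$ weakly increasing, with exactly three ties:
\[
f_{a_1}=f_{a_2},\qquad f_{a_4}=f_{a_5},\qquad f_{a_7}=f_{a_8}.
\]
Then $C$ is nonnegative. It has $m+3$ nonzero columns, and any three of them have rank $2$. By Lemma~\ref{lem:torus} we can choose $t$ so that no twistor coordinate vanishes at the point $X=C^\perp\cap W$ of $\cA$.

\paragraph{Step 2.} The elements of $W$ that vanish on $S$ form a positive $7$-plane $W_0$ on the indices $1,\dots,a_8$. It restricts isomorphically onto a hyperplane
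\[
\Lambda(x):=\sum_{j=1}^8(-1)^{j-1}g_jx_{a_j}=0,\qquad g_j>0 .
\]
Let $z^1,z^2,z^3$ be vectors supported on the three tied pairs, each orthogonal to $C$ and with signs $(+,-)$. We can scale them so that $\Lambda(z^1)=1$, $\Lambda(z^2)=-1$ and $\Lambda(z^3)=1$. Let $x,y\in W_0$ be the elements whose restrictions are $z^2+z^3$ and $-z^1-z^2$. They are independent. They lie in $X$, since $C$ vanishes on $E$. Their signs are
\[
\begin{array}{c|cccccccc}
&a_1&a_2&a_3&a_4&a_5&a_6&a_7&a_8\\\hline
x&0&0&0&+&-&0&+&-\\
y&-&+&0&-&+&0&0&0\\
x+y&-&+&0&0&0&0&+&-
\end{array}
\]
We determine the signs on $E$ from the bound $\ovar\le6$ on $W_0$. If $x_e\le0$ for some $e\in E$, then $x$ has a completion that alternates on $a_1,e,a_2,a_3,a_4,a_5,a_7,a_8$. This is impossible, so $x>0$ on $E$. Next, $y$ has a completion with five sign changes from $a_2$ on. So every completion of $y$ changes sign only once between $a_1$ and $a_2$, and $I_0=\{i\le a_2:y_i<0\}$ is an initial interval.

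Let $I_1$ consist of the remaining indices up to $a_4$, let $I_2=\{a_5,a_6,a_7\}$, and let $I_3=\{a_8\}\cup S$. Then $x,y$ satisfy Eq.~\eqref{eq:block} with weak inequalities.

\paragraph{Step 3.} By (F1) there is $x^0\in W$ that is negative on $I_3$ and positive elsewhere, and $y^0\in W$ that is negative on $I_0$ and positive elsewhere. This pair is blocking. Hence $(x+\epsilon x^0,\,y+\epsilon y^0)$ is blocking for all $\epsilon>0$. Substitute it for $(x,y)$ in a basis of $X$. By Lemma~\ref{lem:block}, we obtain points outside $\cA$ that tend to $X$ as $\epsilon\to0$.
\end{proof}

\begin{rem}
For $(n,k,m)=(8,2,5)$, the $3$-plane $X^\perp$ defines eight points in the projective plane. At the boundary point just constructed, no three of them are collinear, but the lines $(12)$, $(45)$ and $(78)$ are concurrent.
\end{rem}

\subsection{Raising $k$}

Let $k\ge2$. The space $W'=\{x\in W:x_n=0\}\subset\R^{n-1}$ defines an amplituhedron $\cA'$ with parameters $(n-1,k-1,m)$.

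\begin{lem}\label{lem:raise}
Let $X'_\tau$, $0\le\tau\le1$, be an exit path for $\cA'$ along which no twistor coordinate containing $n-1$ vanishes. Then there is a path $X_\tau$ in $\Gr_m(W)$, from $\cA$ to its complement, along which no twistor coordinate containing $n$ vanishes. Its projection to $\R^{n-1}$ can be taken uniformly as close to $X'_\tau$ as we wish.
\end{lem}

\begin{proof}
Choose $\omega\in W$ with $\omega_n=1$, and put
\[
\lambda(x)=x_{n-1}+\epsilon x_{n-2}+\dots+\epsilon^{m-1}x_{n-m},\qquad X_\tau=\{x-\delta\lambda(x)\omega:x\in X'_\tau\}.
\]
We first choose $\epsilon>0$ small, and then $\delta>0$ small. The projection of $X_\tau$ tends to $X'_\tau$ as $\delta\to0$.

For $I\subset[n-1]$ of size $m-1$, column operations give
\[
\br{I,n}_{X_\tau}=-\delta\sum_{j=1}^m\epsilon^{j-1}\br{I,n-j}_{X'_\tau}.
\]
The first term with $n-j\notin I$ is a twistor coordinate containing $n-1$. It dominates the sum uniformly in $\tau$, so the sum does not vanish.

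Next we show that $X_0\in\cA$. Let $C'$ be a positive $(k-1)$-plane orthogonal to $X'_0$. Append to its matrix the coefficients of $\lambda$ as a last row. Each maximal minor of the new matrix either vanishes because it misses the support of $\lambda$, or is positive for small $\epsilon$, as one sees by expanding along the last row. This remains true when $C'$ is replaced by a nearby positive plane $C''$, which we choose orthogonal to the projection of $X_0$. Then
\[
\begin{pmatrix}C''&0\\ \lambda&\delta^{-1}-\lambda(\omega)\end{pmatrix}
\]
is nonnegative, has rank $k$, and is orthogonal to $X_0$.

Finally, consider the planes $X\in\Gr_m(W)$ whose projection is $m$-dimensional and is orthogonal to no nonnegative $(k-1)$-plane. They form an open set, which contains $X_1$ for small $\delta$. This set misses $\cA^{>0}$, because $\{c\in C:c_n=0\}$ is a positive $(k-1)$-plane whenever $C$ is a positive $k$-plane. So it misses $\cA$.
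\end{proof}

\subsection{Proving Theorem~\ref{thm:var}}

\paragraph{(a) implies (b).} One inclusion is (F2). For the other, let $X\subset W$ have $\ovar(x)\ge k$ for all nonzero $x\in X$. Take $T$ as in (F3), close enough to the identity that $T^{-1}W$ is positive. By (F1) and (F3), $T^{-1}X$ is tight of type $k$. We claim that it is orthogonal to a nonnegative $k$-plane.
\begin{itemize}
\item For $n=k+m$ this is (F2).
\item For $k=1$, the plane contains no nonzero nonnegative vector. By linear programming duality it is orthogonal to a positive vector.
\item For $m=1$ it is the theorem of \cite{KW}: a line in a positive $(k+1)$-plane belongs to the amplituhedron exactly when its generator has $\ovar=k$.
\item For $m=2$, Proposition~\ref{prop:tight}(2) and Eq.~\eqref{eq:type} give Eq.~\eqref{eq:even} and $k$ sign flips in $(\br{1,i})_i$. These conditions imply membership by \cite[Theorem 5.1]{PSW}.
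\item For $m=3$ and $m=4$ we apply Propositions~\ref{prop:three} and~\ref{prop:four}.
\end{itemize}
Letting $T$ tend to the identity, we get $X\in\cA$ by compactness.

\paragraph{(b) implies (c).} Near a point where no twistor coordinate vanishes, the set of sign vectors of $X$ is constant. By (b), such a point is not on the boundary of $\cA$.

\paragraph{(c) implies (a).} Suppose $m\ge5$, $k\ge2$ and $n>k+m$. For $k=2$, Proposition~\ref{prop:base} gives an exit path along which no twistor coordinate vanishes. Lemma~\ref{lem:raise} and induction give such a path for every $k\ge2$ and every $\cZ$. The path meets the boundary of $\cA$, so (c) fails. This also proves the last assertion of the theorem.\qed

\section{The winding number}\label{sec:wind}

In this section $m=2r$. We write $\chi_c$ for the Euler characteristic with compact support, and $\int$ for the associated integral of polyhedral step functions. Recall that $\chi_c(\R^d)=(-1)^d$. A nonempty closed polyhedron that contains no line has $\chi_c=1$ if it is bounded and $\chi_c=0$ otherwise.

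\subsection{An Euler characteristic formula}

Let $Z_1,\dots,Z_n,\rho\in\R^m$ be in general position, and let $H=\{x\in X:x(\rho)=-1\}$.

\begin{lem}\label{lem:euler}
Let $A,B\subset[n]$ be disjoint, with $B\neq\emptyset$ and $|A\cup B|\le m$. The set
\[
\{x\in H:x>0\text{ on }A,\ x\le0\text{ on }B\}
\]
has $\chi_c=(-1)^{|A|}$ if $|A\cup B|=m$ and $\rho\in\operatorname{cone}(Z_{A\cup B})$. Otherwise it has $\chi_c=0$.
\end{lem}
\begin{proof}
If $|A\cup B|<m$, the $x_i$ with $i\in A\cup B$ are part of an affine coordinate system on $H$. The set is then a product in which one factor is a closed half-line, so $\chi_c=0$.

If $|A\cup B|=m$, expand each indicator $[x_a>0]$ as $1-[x_a\le0]$. By the first case, only the term $(-1)^{|A|}[x\le0\text{ on }A\cup B]$ contributes. Write $\rho=\sum_{i\in A\cup B}\rho_iZ_i$. The corresponding polyhedron in $H$ is a simplex if all $\rho_i>0$. It is empty if all $\rho_i<0$. In the remaining cases it is unbounded and contains no line.
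\end{proof}

\begin{prop}\label{prop:degree}
An $\eta$-positive configuration of type $\kappa$ has winding number $w_{\kappa,m}$.
\end{prop}

\begin{proof}
The type and the winding number are locally constant, so we may assume general position. For $x\in H$, put
\[
d(x)=\#\{i\in[n-1]:x_i>0\ge x_{i+1}\},\qquad
\theta(x)=\begin{cases}[x_n>0\ge x_1]&\text{if }\eta=1,\\ [x_1>0\ge x_n]&\text{if }\eta=-1.\end{cases}
\]
Complete $x$ by giving its zeros the sign $-$. This completion has $v=2(d+\theta)$ if $\eta=1$, and $v=2(d-\theta)+1$ if $\eta=-1$. Let $q=\lfloor(\kappa+1)/2\rfloor$. By Eq.~\eqref{eq:cyc}, the function $d+\eta\theta$ takes its values in $\{q,\dots,q+r-1\}$. So the polynomial $F(z)=\binom{z-q}{r}$ satisfies
\begin{equation}\label{eq:poly}
0=F(d+\eta\theta)=F(d)+\theta\,\bigl(F(d+\eta)-F(d)\bigr)\quad\text{on }H .
\end{equation}

The pairs counted by $d$ are automatically disjoint. Hence $\binom dj$ is a sum of indicator functions of the kind in Lemma~\ref{lem:euler}, one for each list of $j$ pairs. Let $N$ and $N'$ be the two counts in Eq.~\eqref{eq:wind}. Since $H$ has odd dimension, we obtain
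\[
\int_H1=-1,\qquad\int_H\binom dj=0\quad(0<j<r),\qquad\int_H\binom dr=(-1)^rN .
\]
Each nonzero term of $\theta\binom dj$ is also such an indicator function. It involves at most $2j+2$ indices, with equality exactly when the pairs avoid $1$ and $n$. Thus
\[
\int_H\theta\binom dj=0\quad(0\le j<r-1),\qquad\int_H\theta\binom d{r-1}=(-1)^rN' .
\]
In the basis of binomial coefficients, $F(d)$ has leading term $\binom dr$ and constant term $F(0)$. The difference $F(d+\eta)-F(d)$ has leading term $\eta\binom d{r-1}$. Integrating Eq.~\eqref{eq:poly} gives
\[
N+\eta N'=(-1)^rF(0)=\binom{q+r-1}{r}=w_{\kappa,m}.\qedhere
\]
\end{proof}

\subsection{Proving Theorem~\ref{thm:wind}}

Let $Y$ satisfy Eq.~\eqref{eq:even}. By Proposition~\ref{prop:tight}, $X_Y$ is tight, and its type has the parity of $k$. By Eq.~\eqref{eq:type} applied to $x=\br{1,\dots,m-1,\cdot\,}$, the type is the number $\kappa$ of sign flips. The same equation and (F1) give $\kappa\le k$. Proposition~\ref{prop:degree} gives $w(Y)=w_{\kappa,m}$. Since $\binom{q+r-1}{r}$ is strictly increasing in $q\ge0$, part 1 follows.

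If $m\le4$, $k=1$ or $n=k+m$, then part 1 and Theorem~\ref{thm:var}(b) show that the winding description holds. Otherwise, take the exit path of Theorem~\ref{thm:var}. No twistor coordinate vanishes along it, so the coarse boundary conditions and the winding number are preserved. Its endpoint is a counterexample.\qed

\section{The crossing number}\label{sec:cross}

In this section $m$ is odd and $n>k+m$. We prove Theorem~\ref{thm:cross}.

\subsection{The cases where the description holds}

Let $Y$ satisfy Eq.~\eqref{eq:odd} and $c(Y)=c_{k,m}$, and let $X=X_Y$.

\paragraph{The case $k=1$.} By Gale's evenness condition, Eq.~\eqref{eq:odd} lists the facet inequalities of the cyclic polytope $\cA$. So $Y\in\cA$.

\paragraph{The case $m=1$.} Let $x$ span $X$, so that $x_1\ne0$. The cells containing the origin come from the zeros of $x$ and from the indices $i$ with $x_ix_{i+1}<0$. Giving each zero in turn the sign opposite to its predecessor shows that $\ovar(x)\ge c(Y)=c_{k,1}=k$. So $Y\in\cA$ by Theorem~\ref{thm:var}.

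\paragraph{The case $(k,m)=(2,3)$.} Here $c(Y)=2$. In particular, $X$ contains no vector whose entries are all positive. By Theorem~\ref{thm:var}, it suffices to rule out a nonzero $x\in X$ with $\ovar(x)\le1$.

The $Z_i$ are nonzero, so we may perturb such an $x$ to have no zero entry. It then has exactly one sign change, and it vanishes on some $\phi=aZ_1+bZ_n$ with $a,b>0$. By Eq.~\eqref{eq:odd}, $\det(\phi,Z_i,Z_{i+1})>0$ for all $i\in[n-1]$. So in $\R^3/\phi$ the vectors $Z_1,\dots,Z_n$ turn monotonically, from $Z_1$ to a negative multiple of $Z_1$. The total angle is $\pi\var(x)=\pi$. Hence $X$ contains a vector with signs $(0,+,\dots,+,0)$. Since $Z_1$ and $Z_n$ are independent, this vector can be perturbed in $X$ to have all entries positive. This is a contradiction.

\subsection{The cases where the description fails}

Suppose that no convex hull of at most $m$ of the $Z_i$ contains the origin. Then any simplex that contains the origin is nondegenerate and contains it in its interior. So the crossing number is locally constant at such a point. For $m\ge5$ and $k\ge2$, the endpoint of the exit path of Theorem~\ref{thm:var} is therefore a counterexample.

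It remains to treat $m=3$ and $k\ge3$, where $n\ge7$. Let $\Omega\subset\Gr_3(W)$ be the open set on which
\begin{itemize}
\item no twistor coordinate other than $\br{2,3,6}$ vanishes, and
\item the convex hull of $Z_2,Z_3,Z_6$ does not contain the origin.
\end{itemize}
The crossing number is locally constant on $\Omega$. The bracket $\br{2,3,6}$ does not appear in Eq.~\eqref{eq:odd}, so the coarse boundary conditions are preserved along paths in $\Omega$. The following proposition therefore completes the proof of Theorem~\ref{thm:cross}.

\begin{prop}
Let $m=3$, $k\ge3$ and $n\ge k+4$. For every $\cZ$, the set $\Omega$ contains an exit path.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:raise} and induction, we may assume $k=3$. It then suffices to find a boundary point of $\cA$ in $\Omega$. Let $C$ be the matrix
\[
\begin{pmatrix}1&1&0&0&0&1&1\\0&1&1&0&0&-1&0\\0&0&1&1&1&1&0\end{pmatrix}
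\]
followed by $n-7$ zero columns. It is nonnegative. Indeed, after adding the third row to the first and normalizing the first entry of each nonzero column, we get the points
\[
(0,0),\ (1,0),\ (1,1),\ (0,1),\ (0,1),\ (-\tfrac12,\tfrac12),\ (0,0),
\]
which go counterclockwise around a convex polygon.

The only vectors in the row span of $C$ with at most three nonzero entries are the multiples of the second row. By Lemma~\ref{lem:torus}, for generic $t$ the only twistor coordinate that vanishes at $X=C_t^\perp\cap W$ is $\br{2,3,6}$. The unique relation among $Z_2,Z_3,Z_6$ is $t_2Z_2+t_3Z_3-t_6Z_6=0$, whose coefficients have mixed signs. So $X\in\cA\cap\Omega$.

On the first seven coordinates, $W$ restricts isomorphically onto a hyperplane $\sum_i(-1)^{i-1}g_ix_i=0$ with $g_i>0$. Choose the generic $t$ so that $g_1/t_1>g_7/t_7$, and put
\[
a=g_4/t_4+g_5/t_5>0,\qquad b=g_1/t_1-g_7/t_7>0 .
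\]
The vector
\[
(a/t_1,\ 0,\ 0,\ b/t_4,\ -b/t_5,\ 0,\ -a/t_7)
\]
lies in this hyperplane and is orthogonal to $C_t$. So it extends to an element $x\in X$. Its first seven entries already have a completion with five sign changes, which is the maximum allowed by (F1). Hence $x_i<0$ for all $i\ge7$.

By (F1), there is $x^0\in W$ that is positive on the first four coordinates and negative on the others. For $\epsilon>0$, the vector $x+\epsilon x^0$ has the same signs as $x^0$, so $\ovar(x+\epsilon x^0)=1<3$. Substitute it for $x$ in a basis of $X$. By (F2), we obtain points outside $\cA$ that tend to $X$ as $\epsilon\to0$. So $X$ is a boundary point of $\cA$.
\end{proof}

\end{document}
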